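\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{\mathbf X_g}
\newcommand{\Y}{\mathbf Y_g}
\newcommand{\M}{\mathcal M_g}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dsym}{d_L^{\mathrm{sym}}}
\title{Distances to the Thurston set in moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.} The Thurston set $\X$ consists of the closed hyperbolic surfaces of genus $g$ whose systoles fill. Anderson, Parlier and Pettet showed that a random trivalent surface is at distance at least $c\log g$ from $\X$, if one may travel only through trivalent surfaces. We determine the order of the distance in moduli space itself. Every trivalent surface is within Teichm\"uller distance $O(\log\log g)$ of $\X$, and a random one attains this order. The bound $c\log g$ survives in moduli space if the target is required to be trivalent. We also find thick surfaces at distance at least $c\sqrt{\log g}$ from $\X$. The best previous bound was of order $\log\log g$.

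\section{Introduction}

Let $\M$ be the moduli space of closed oriented hyperbolic surfaces of genus $g$. Rafi and Tao \cite{RT} showed that its thick part has diameter of order $\log g$, both in the Teichm\"uller metric $d_T$ and in the Thurston metric $d_L$. Their argument goes through the set $\Y$ of \emph{trivalent surfaces}, those with a pants decomposition whose lengths lie in a fixed interval $[a,b]$, where $0<a<b$. Up to bounded distance, such a surface is determined by the trivalent graph dual to its pants decomposition.

A less understood subset of the thick part is the \emph{Thurston set} $\X$ of surfaces whose systoles fill, which Thurston proposed as a spine \cite{Th}. Much recent work concerns its dimension and the number of systoles needed to fill; see for instance \cite{FB,Ma}. Our subject is how well it is spread through moduli space.

The main theorem of Anderson, Parlier and Pettet \cite{APP} says that a random trivalent surface is at distance at least $c\log g$ from $\X\cap\Y$ \emph{in the path metric of $\Y$}. For the metric of $\M$, the known lower bounds are due to Gao \cite{Gao}. He gave a trivalent surface at Teichm\"uller distance $\frac14\log\log g-O(1)$ or more from $\X$, and proved the lower bound $\frac15\log\log g$ for Weil--Petersson random surfaces. We know of no earlier upper bound better than the diameter bound $O(\log g)$.

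Our first result shows that the theorem of \cite{APP} fails for the distance to $\X$ in $\M$, and that Gao's example has the largest order possible in $\Y$.

\begin{theorem}\label{th:upper}
For all large $g$, every $S\in\Y$ satisfies $d_T(S,\X)\le C\log\log g$.
\end{theorem}

We say that a statement holds for a \emph{random} trivalent surface if it holds for all surfaces of $\Y$ whose graph lies outside an exceptional set, and the proportion of exceptional isomorphism classes of graphs tends to $0$. This is the counting measure used in \cite{APP}.

\begin{theorem}\label{th:random}
A random trivalent surface $S$ satisfies the following, with distances measured in $\M$.
\begin{enumerate}
\item[(i)] $\frac14\log\log g-C\le d_T(S,\X)\le C\log\log g$.
\item[(ii)] For every $Z\in\X\cap\Y$, each of $d_T(S,Z)$, $d_L(S,Z)$ and $d_L(Z,S)$ is at least $c\log g$.
\end{enumerate}
\end{theorem}

Part (ii) implies the theorem of \cite{APP}, since a path in $\Y$ is a path in $\M$. By \cite{RT} its order is optimal whenever $\X\cap\Y$ is non-empty.

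One might now expect the whole thick part to lie within $O(\log\log g)$ of $\X$. It does not.

\begin{theorem}\label{th:far}
Fix a closed hyperbolic surface $B$ of genus two. For all large $g$ there is a connected cover $S\to B$ of degree $g-1$ such that
\[
2\,d_T(S,Z)\ \ge\ d_L(S,Z)\ \ge\ c\sqrt{\log g}\qquad\text{for all } Z\in\X .
\]
\end{theorem}

Since $\sys(S)\ge\sys(B)$, the Hausdorff distance between $\X$ and the thick part is at least $c\sqrt{\log g}$. We do not determine the order of this Hausdorff distance: the upper bound remains $O(\log g)$.

\medskip\noindent\textbf{Notation.} Throughout, $g$ is large and $n=2g-2$. The positive constants $C,c$ may change from line to line and may depend on $a,b$ and $B$, but not on $g$. Graphs may have loops and multiple edges, which count as cycles. Trivalent graphs are connected. A surface in $\Y$ comes with a chosen pants decomposition with lengths in $[a,b]$. We have
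\[
d_L(S,S')=\inf_\varphi\,\sup_\gamma\ \log\frac{\ell_{S'}(\varphi(\gamma))}{\ell_S(\gamma)},
\]
where $\varphi$ runs over orientation preserving homeomorphisms and $\gamma$ over essential simple closed curves. Taking the absolute value of the logarithm defines $\dsym$. By Wolpert's inequality \cite{Wo}, $d_L\le\dsym\le2d_T$.

We use the collar lemma and hyperbolic trigonometry as in \cite{Bu}, along with some standard facts. On a closed surface, a systole is simple, is isometrically embedded, has length $O(\log g)$, and crosses any other systole at most once. On a surface in $\X$ every systole crosses another, so its length exceeds $1$ by the collar lemma.

\section{Filling systoles near a trivalent surface}

In this section we prove Theorem \ref{th:upper}. We divide the graph of $S$ into small pieces that contain cycles, and replace each piece by a ring of pairs of pants. We then reglue the rings locally until no unwanted short geodesic remains.

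Rings that meet in four-holed spheres come from the work of Fortier Bourque and Rafi \cite{FBR}, who glue identical rings along regular graphs of large girth. Our graph is prescribed, so we twist the rings to allow them to have different sizes. The regluing is modelled on the edge switching used by Erd\H os and Sachs \cite{ES} to construct graphs of large girth.

\subsection{Moving and dividing graphs}

\begin{lemma}\label{lem:FN}
Fix $a_0>0$ and let $L\ge1$. If $S$ and $S'$ have pants decompositions with the same graph and all lengths in $[a_0,L]$, then $d_T(S,S')\le CL$, where $C$ depends only on $a_0$.
\end{lemma}

\begin{proof}
Cut each pair of pants into two right-angled hexagons. By the cosine formula for hexagons, all sides have length between $e^{-CL}$ and $CL$. A hexagon has area $\pi$ and is a union of four triangles, so it contains a disc of definite radius.

Place two corresponding hexagons in the Klein model with these discs centred at the origin. They become convex Euclidean polygons, on which the Euclidean and hyperbolic metrics agree up to a factor $e^{CL}$. Map each side to the corresponding side at constant hyperbolic speed, and extend radially. This map is $e^{CL}$-bi-Lipschitz.

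These maps assemble to a map from $S$ to a surface that differs from $S'$ by twists of at most $L$ along the pants curves. The collars have width at least $e^{-CL}$, so shearing them corrects the twists by another $e^{CL}$-bi-Lipschitz map.
\end{proof}

We use two results of Rafi and Tao \cite{RT} on \emph{simultaneous Whitehead moves}, that is, Whitehead moves on pairwise disjoint edges.
\begin{itemize}
\item Two connected graphs of rank $r$, with $p$ labelled leaves and all other vertices trivalent, differ by $O(\log(r+p))$ simultaneous moves.
\item If two surfaces have pants decompositions with all lengths equal to a fixed small constant, and their graphs differ by one simultaneous move, then they are at bounded Teichm\"uller distance.
\end{itemize}
Call a set of vertices connected if it induces a connected subgraph.

\begin{lemma}\label{lem:blocks}
Let $S,S'\in\Y$ have graphs $G,G'$, and let $M\ge2$. Suppose their vertices are partitioned into connected sets $U_i$ and $U_i'$ with $|U_i|=|U_i'|\le M$. Suppose that for all $i\ne j$ there are as many edges between $U_i$ and $U_j$ as between $U_i'$ and $U_j'$. Then $d_T(S,S')\le C\log M$.
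\end{lemma}

\begin{proof}
Cut the edges between different parts, and label the resulting leaves compatibly in $G$ and $G'$. Corresponding parts have the same rank and the same leaves, so they differ by $O(\log M)$ simultaneous moves. Moves in different parts can be made at the same time. Now apply the second result above and Lemma \ref{lem:FN}.
\end{proof}

We will repeatedly use the following \emph{grouping} fact. A connected graph with at least $q$ vertices and valence at most $d$ can be partitioned into connected sets of size between $q$ and $(d+1)q$. To see this, root a spanning tree and repeatedly cut off a minimal subtree of descendants with at least $q$ vertices. Add the final remainder to the last part cut off.

\begin{lemma}\label{lem:cells}
The vertices of a trivalent graph $G$ with $n$ vertices can be partitioned into connected sets of size at most $C\log^2n$, each containing a cycle.
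\end{lemma}

\begin{proof}
Group $G$ with $q=4$ and contract a spanning tree in each part. The resulting graph $H$ has valences between $6$ and $18$, and it suffices to prove the statement for $H$.

Take a maximal family of disjoint cycles in $H$ of length at most $2\log_2n+2$, and let $A$ be their set of vertices. A graph with at most $n$ vertices and minimal valence at least $3$ contains a cycle this short. So $F=H-A$ is a simple graph, every non-empty subgraph of which has a vertex of valence at most $2$. We can therefore order the vertices of $F$ so that each has at most two earlier neighbours.

Call a vertex of $F$ \emph{inner} if it has no neighbour in $A$. An inner vertex has at least four later neighbours, so $k$ inner vertices have at least $2k$ later neighbours in total. By Hall's theorem, we can give each inner vertex two later neighbours as children, with no vertex being a child twice. This defines a binary forest.

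Point each inner vertex to a child with the smaller number of descendants. The pointers partition $F$ into paths with at most $\log_2n+1$ vertices, each ending at a neighbour of $A$. Attach each path to a cycle adjacent to its end. A vertex of $A$ receives at most $18$ paths, so the resulting sets have size at most $C\log^2n$.
\end{proof}

\subsection{Rings}

Set $\ell=20\log\log n$, and define $\ell'$ and $\sigma$ by
\[
\sinh(\ell/4)\sinh(\ell'/4)=\cosh(\ell/2),\qquad
\sinh(\sigma/2)\sinh(\ell/2)=\cosh(\ell'/4).
\]
Then $\ell<\ell'<\ell+3$ and $\sigma\sim4e^{-\ell/4}=4/\log^5n$.

Let $P$ be the pair of pants with two boundary curves of length $\ell$, the \emph{cuffs}, and one of length $\ell'$, the \emph{slot}. By the formula for right-angled pentagons, the seam between the cuffs has length $\sigma$, and the simple orthogeodesic $\omega$ from the slot to itself has length $\ell/2$. The feet of $\omega$ are antipodal on the slot.

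\begin{lemma}\label{lem:turn}
Let $W$ be a compact oriented hyperbolic surface with geodesic boundary, all of whose closed geodesics, including the boundary curves, have length at least $\ell$. An essential arc from a boundary curve of length at most $\ell'$ to itself has length at least $\ell/2$.
\end{lemma}

\begin{proof}
We may assume the arc is an orthogeodesic, of length $d$. Close it up by a boundary segment of length $x\le\ell'/2$. The resulting curve is essential and turns through two right angles in the same direction. So its geodesic has length $\lambda$ with $\cosh(\lambda/2)=\sinh(d/2)\sinh(x/2)$. As $\lambda\ge\ell$, we get $\sinh(d/2)\ge\cosh(\ell/2)/\sinh(\ell'/4)=\sinh(\ell/4)$.
\end{proof}

Glue $k$ copies of $P$ cyclically along their cuffs. Use the same twist $t$ at each cuff, where $t=0$ means that the seams of length $\sigma$ line up. The result is a torus with $k$ slots.

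\begin{lemma}\label{lem:ring}
If $2\ell+2\le k\le\ell/\sigma$, then for some $t$ this torus has no closed geodesic shorter than $\ell$, and has one of length $\ell$ that crosses every cuff.
\end{lemma}

\begin{proof}
Let $f(t)$ be the least length of a closed geodesic with non-zero algebraic intersection with a cuff. The function $f$ is continuous, and $f(0)\le k\sigma\le\ell$.

Now take $t=\ell/2$ and pass to the infinite cyclic cover, a chain of pants with cuffs $c_i$. We claim that $c_{i-1}$ and $c_{i+1}$ are at distance at least $1$. If a shortest path between them crosses $c_i$ more than once, this follows from Lemma \ref{lem:turn} applied to $P$. Otherwise it crosses $c_i$ at a single point. The two seams of length $\sigma$ meet $c_i$ at antipodal points, so the crossing is at distance $u\in[\ell/4,\ell/2]$ along $c_i$ from one of them. In the pair of pants containing that seam, the distance $d$ from the crossing to the other cuff satisfies
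\[
\sinh d\ge\sinh\sigma\cosh u\ge\tfrac12\sigma e^{\ell/4}=2+o(1).
\]
This proves the claim. Hence $f(\ell/2)\ge\lfloor k/2\rfloor\ge\ell$, and we can choose $t$ with $f(t)=\ell$.

It remains to consider closed geodesics that lift to the chain. One contained in a pair of pants has length at least $\ell$. Any other turns back beyond the first cuff it crosses, and again beyond the last. Each of these two arcs has length at least $\ell/2$ by Lemma \ref{lem:turn}.
\end{proof}

We call the surface given by Lemma \ref{lem:ring} a \emph{ring} of size $k$, and a geodesic of length $\ell$ crossing every cuff its \emph{core}.

\subsection{Gluing the rings}

Take a finite set of rings and mark one foot of $\omega$ on each slot. A pairing of the slots determines a closed oriented surface: glue paired slots so that the marked points match. We call the glued slots \emph{joints}, and only consider pairings that give a connected surface.

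A \emph{return of order $j\ge1$} is a path of length less than $\ell$ with both endpoints on the same joint, made of $j$ arcs with the following properties. Each arc joins two distinct slots of a ring, and each arc after the first starts on the slot paired with the one where the previous arc ends. The \emph{type} of the return is the resulting sequence of $2j$ slots.

\begin{lemma}\label{lem:fill}
If the glued surface has no returns, then its systoles have length $\ell$ and fill.
\end{lemma}

\begin{proof}
A closed geodesic shorter than $\ell$ cannot lie in a ring, so the joints cut it into arcs. By Lemma \ref{lem:turn}, at most one of these has both ends on the same slot. Such an arc cannot be the only one, because the geodesic crosses each joint from one slot to the other. The remaining arcs form a return, a contradiction.

So the following curves, all of length $\ell$, are systoles: the cuffs, the cores, and at each joint the geodesic $\omega\cup\omega$ formed by the two adjacent copies of $\omega$. In particular a core crosses each cuff of its ring exactly once.

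Cutting along the cuffs leaves four-holed spheres, each made of two copies of $P$. The curve $\omega\cup\omega$ cuts such a sphere into two pairs of pants. In each of these, the two cuffs are joined to $\omega\cup\omega$ by disjoint subarcs of cores, and these arcs cut it into a disc. Hence the systoles fill.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $G$ be the graph of $S$. Take the sets of Lemma \ref{lem:cells} and group them with $q=\lceil2\ell+2\rceil$. This partitions $G$ into connected \emph{clusters}, each containing a cycle. Their sizes are between $2\ell+2$ and $C\ell\log^4n\le\ell/\sigma$.

In a cluster with $k$ vertices, choose a connected spanning subgraph with exactly $k$ edges. Exactly $k$ half-edges at the cluster are left over. Associate to the cluster a ring of size $k$, and identify its slots with these half-edges. The leftover edges of $G$ then give a pairing of all the slots.

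Next group the clusters with $q=\lceil e^{7\ell}\rceil$ into connected \emph{blocks}. Each block has at most $e^{8\ell}$ vertices. In each block, choose joints that form a spanning tree on its rings. Call these joints \emph{fixed}, and all other joints and their slots \emph{free}. Each block has at least $e^{7\ell}$ free slots.

Call a pairing \emph{admissible} if it contains the fixed joints and has the same number of joints between any two distinct blocks as the initial pairing. An admissible pairing gives a connected surface $Z$ of genus $g$, with a pants decomposition of lengths $\ell$ and $\ell'$. Its graph satisfies the hypotheses of Lemma \ref{lem:blocks} relative to $G$, with $M=e^{8\ell}$. Together with Lemma \ref{lem:FN}, this gives $d_T(S,Z)\le C\ell$. By Lemma \ref{lem:fill}, it remains to find an admissible pairing with no returns.

Suppose there is none. Choose an admissible pairing for which the least order $j$ of a return is as large as possible. Subject to this, choose it to have as few types of returns of order $j$ as possible.

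Take a return of order $j$ and project it to the graph of rings and joints. If its first and last slots differ, then they are paired, and we obtain a closed walk without backtracking. If they are equal, then $j\ge2$, and the joints crossed in its interior form a walk without backtracking from a ring to itself. The fixed joints form a forest, so in both cases the walk uses a free joint $J=\{s,\bar s\}$. The type of this return can only occur when $s$ is paired with $\bar s$.

The joints have disjoint collars of area at least $e^{-\ell}$. For the joints within distance $3\ell$ of $J$, these collars lie in a ball of radius $5\ell$, so there are at most $\pi e^{6\ell}$ such joints. We can therefore find a free slot $s'$ in the block of $s$ whose joint $J'=\{s',\bar s'\}$ is at distance more than $3\ell$ from $J$. Replace $J$ and $J'$ by $\{s,\bar s'\}$ and $\{s',\bar s\}$. The new pairing is admissible, and the type of our return no longer occurs.

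Let $\gamma$ be a return of order at most $j$ in the new surface. Cut it at its interior crossings with the two new joints. The pieces are paths in the old surface. A piece with both ends on $J\cup J'$ has both on $J$ or both on $J'$, so it is an old return. By the minimality of $j$, such a piece is all of $\gamma$. Hence there are at most two pieces.

If there were two, the endpoints of $\gamma$ would lie on an unchanged joint, and the pieces would join it to both $J$ and $J'$. Then $J$ and $J'$ would be at distance less than $\ell+\ell'/2<3\ell$, which is false. So there is one piece. Whether its endpoints lie on an unchanged joint or on $J\cup J'$, it is an old return of the same type.

Thus the new pairing has no returns of order less than $j$, and fewer types of returns of order $j$. This contradicts our choice.
\end{proof}

\section{$\X$ is sparse near $\Y$}

We now prove Theorem \ref{th:random}. Call a graph \emph{$L$-cyclic} if every vertex lies in a connected subgraph that contains a cycle and has at most $L$ vertices. The first lemma is a form of an observation made in \cite{APP} and \cite{Gao}.

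\begin{lemma}\label{lem:cyclic}
If $S\in\Y$, $Z\in\X$ and $\dsym(S,Z)\le R$, then the graph of $S$ is $Ce^{2R}$-cyclic.
\end{lemma}

\begin{proof}
The systoles of $Z$ have length at most $be^R$, so the corresponding geodesics on $S$ have length at most $be^{2R}$. By the collar lemma, each of them crosses the pants curves at most $Ce^{2R}$ times.

Given a pair of pants, choose one of these geodesics $\alpha$ that crosses its boundary, and another one $\beta$ that crosses $\alpha$ exactly once. The pants curves crossed by $\alpha\cup\beta$ are the edges of a connected subgraph with at most $Ce^{2R}$ vertices. If this subgraph were a tree, then $\alpha$ and $\beta$ would lie in a planar surface, where two closed curves cannot cross exactly once.
\end{proof}

Let $N_n$ be the number of isomorphism classes of trivalent graphs with $n$ vertices. Up to constant factors,
\begin{equation}\label{eq:graphs}
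N_n\asymp n^{-1/2}\left(\frac{3n}{4e}\right)^{n/2}.
\end{equation}
The upper bound is Wormald's count of all cubic multigraphs; see \cite[Theorem C]{PP}. The lower bound is Bollob\'as's count of the simple ones, almost all of which are connected \cite{Bo}.

\begin{lemma}\label{lem:rare}
For $1\le L\le\frac14\log_2n$, the proportion of trivalent graphs with $n$ vertices that are $L$-cyclic is at most $C\exp(-c\,4^{-L}n\log n)$.
\end{lemma}

\begin{proof}
We may assume $L$ is an integer. Let $G$ be $L$-cyclic. A ball of radius $2L+3$ has at most $2^{2L+5}$ vertices, so there are $t=\lceil2^{-2L-5}n\rceil$ vertices at mutual distance more than $2L+3$. Near them we find $t$ cycles of length at most $L$, at mutual distance at least $6$.

Delete one edge from each cycle. If the cycle is a loop, also delete its vertex and the other edge at that vertex. Then erase the vertices of valence two. The result is a connected trivalent graph with $n-2t$ vertices.

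We recover $G$ by $t$ operations on disjoint sets of edges. Each one either attaches a loop on a stem to an edge, or adds a new edge between two edges, possibly equal, at distance at most $L$. There are at most $C2^Ln$ such operations, so at most $(C2^Ln/t)^t$ sets of $t$ of them. Since $t\le n/4$, \eqref{eq:graphs} gives $N_{n-2t}\le C(3n/4e)^{-t}N_n$. So the proportion is at most
\[
C\left(C2^L/t\right)^t\le C\left(C8^L/n\right)^t\le Cn^{-t/5}.\qedhere
\]
\end{proof}

To work in $\M$, we count graphs by intersection number rather than by paths of moves.

\begin{lemma}\label{lem:DT}
Let $M\ge1$ and fix a pants decomposition $\mathcal P$. The pants decompositions that intersect $\mathcal P$ at most $Mg$ times in total have at most $(CM)^{6g}$ different graphs.
\end{lemma}

\begin{proof}
A multicurve is determined by its Dehn--Thurston coordinates $(m_i,t_i)$, $1\le i\le3g-3$, where $m_i$ is its intersection number with the $i$th curve of $\mathcal P$ \cite{PH}. A Dehn twist about that curve changes $t_i$ by $m_i$ and does not change the graph. So we may assume $0\le t_i<m_i$ when $m_i>0$. When $m_i=0$ we have $t_i\in\{0,1\}$. The coordinates are then $6g-6$ non-negative integers with sum at most $(2M+3)g$, which leaves at most $(CM)^{6g}$ possibilities.
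\end{proof}

\begin{proof}[Proof of Theorem \ref{th:random}]
By Lemma \ref{lem:rare}, the graph of a random $S$ is not $\frac14\log_2n$-cyclic. Lemma \ref{lem:cyclic} then gives $\dsym(S,\X)\ge\frac12\log\log g-C$. This is the lower bound in (i), and the upper bound is Theorem \ref{th:upper}.

For (ii), Lemma \ref{lem:cyclic} with $R=0$ shows that the graph of any $Z\in\X\cap\Y$ is $C$-cyclic. By Lemma \ref{lem:rare} there are at most $Cg^{-cg}N_n$ such graphs. Suppose that $d_L(S,Z)\le R$ or $d_L(Z,S)\le R$. Then the pants curves of one surface have length at most $be^R$ on the other. By the collar lemma, the two pants decompositions intersect at most $Ce^Rg$ times. So by Lemma \ref{lem:DT}, the graph of $S$ lies in a set of proportion at most
\[
Cg^{-cg}\,(Ce^R)^{6g}.
\]
This tends to $0$ when $R$ is a small enough multiple of $\log g$.
\end{proof}

\section{A thick surface far from the Thurston set}

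The surface in Theorem \ref{th:far} has two parts. A small part is a chain of handles, which keeps the systole of every nearby surface below $3\sqrt{\log g}$. The rest is chosen by counting.

Fletcher, Kahn and Markovic \cite{FKM} showed that, up to an exponential factor, $g^{2g}$ balls of fixed radius are needed to cover the thick part. We follow their approach of comparing triangulations with covers. The new point is that filling systoles of length $\ell$ save a factor $g^{cg/\ell}$ in the number of triangulations.

\subsection{Systoles and a triangulation}

Let $Z\in\X$ have systole $\ell$, and recall that $\ell>1$. Take the Delaunay triangulation of a maximal $\frac1{100}$-separated set, and perturb its vertices off all closed geodesics. This gives a simplicial geodesic triangulation $T$ with edge lengths between $c$ and $\frac1{30}$ and angles at least $c$. Its valences are bounded by a constant $d$, and its vertex set $V$ satisfies $g\le|V|\le Cg$.

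Let $T^*$ be the dual trivalent graph, whose edges we identify with those of $T$. For $W\subset V$, let $\partial W$ be the set of edges with exactly one end in $W$. We record three facts.

\begin{enumerate}
\item[(a)] A disc of radius $\ell/8$ in $Z$ is isometric to a disc in $\mathbb H^2$. It meets a systole $\gamma$ in at most one segment, because $\gamma$ is isometrically embedded. So the triangles crossed by $\gamma$ form a cycle $\gamma^*$ in $T^*$, of length at most $C\ell$.

\item[(b)] At least $2g$ edges cross systoles. Indeed, the other edges lie in a disjoint union of discs, while the edges of $T$ carry all of $H_1(Z)$.

\item[(c)] There is a constant $h>0$ such that $|\partial W|\ge h|W|$ whenever $W$ lies in a disc of radius $\ell/8$. Indeed, the barycentric dual cells of $W$ form a region of area at least $c|W|$ and perimeter at most $C|\partial W|$, and in $\mathbb H^2$ perimeter exceeds area.
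\end{enumerate}

\begin{lemma}\label{lem:perc}
There are constants $\delta,\eta,\ell_1>0$ with the following property. Suppose $\ell\ge\ell_1$ and let $D$ be a set of at most $\delta g$ edges. Then there are a systole $\gamma$ and an edge $e\notin D$ crossing it such that, after we delete $D$ and all edges crossing $\gamma$, each end of $e$ lies in a component with at least $e^{\eta\ell}$ vertices.
\end{lemma}

\begin{proof}
We begin with the pruning argument familiar from expander graphs. Among the sets of vertices containing all ends of edges in $D$, let $E$ minimize $|\partial E|+\frac h2|E|$. Then $|E|\le C|D|$.

Let $W\subset V\setminus E$ lie in a disc of radius $\ell/8$. Let $p(W)$ be the number of edges from $W$ to $E$, and $q(W)$ the number of other edges in $\partial W$. Comparing $E$ with $E\cup W$ gives $p(W)\le q(W)+\frac h2|W|$. Since $p(W)+q(W)\ge h|W|$ by (c),
\begin{equation}\label{eq:expand}
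q(W)\ge\tfrac h4|W|.
\end{equation}

Let $r$ be a large integer constant, to be fixed below. Consider an edge $e$ crossing a systole $\gamma$, and an end $x$ of $e$. We work in the disc of radius $\ell/8$ about $x$, where $\gamma$ is part of a single line. The angles of $T$ are at most $\pi-c$. So at each vertex, some edge makes an angle of at most $\pi/2-c/2$ with the direction pointing away from this line. By convexity, the distance to the line increases along that edge by a definite amount. Thus, if $\ell$ is large in terms of $r$, there is an edge path that does not cross $\gamma$ from $x$ to a vertex $y$ at distance at least $r$ from the line. Its length is at most $C_1r$, where $C_1$ does not depend on $r$.

If $\delta$ is small in terms of $r$, fewer than $2g$ edges come within distance $C_1r$ of $E$. By (b), we can choose $e$ and $\gamma$ so that $e$ is not one of them. Then $e\notin D$, and for either end $x$ the path to $y$ avoids $E$.

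Let $W_j$ be the set of vertices that can be reached from $y$ in at most $j$ steps, avoiding $E$ and not crossing $\gamma$. For $j\le\ell$, the edges at $W_j$ lie within distance $(j+1)/30$ of $y$, and so in our disc when $\ell$ is large. None of them crosses $\gamma$ if $j<r$, and by (a) at most $C(j+1)$ of them do in any case. Every other edge counted by $q(W_j)$ ends in $W_{j+1}\setminus W_j$. With $\theta=1+h/(4d)$, inequality \eqref{eq:expand} gives
\[
|W_{j+1}|\ge\theta|W_j|-C(j+1)\,\mathbf 1_{j\ge r}.
\]
Fix $r$ so that $\sum_{j\ge r}C(j+1)\theta^{-j-1}\le\frac12$. Then $|W_j|\ge\frac12\theta^j$ for all $j\le\ell$. Paths that avoid $E$ use no edge of $D$, so the lemma follows.
\end{proof}

Given systoles $\gamma_1,\dots,\gamma_N$, let $T_i$ be the graph obtained from the $1$-skeleton of $T$ by deleting the edges that cross $\gamma_1\cup\dots\cup\gamma_i$.

\begin{lemma}\label{lem:sequence}
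For some $N$ with $cg/\ell\le N\le g/\ell$, there are systoles $\gamma_1,\dots,\gamma_N$ and edges $e_1,\dots,e_N$ with the following properties. The edge $e_i$ belongs to $T_{i-1}$ and crosses $\gamma_i$. Each end of $e_i$ lies in a component of $T_i$ with at least $12|V|/N$ vertices.
\end{lemma}

\begin{proof}
A systole crosses at most $C\ell$ edges. So if $\ell\ge\ell_1$, we can apply Lemma \ref{lem:perc} successively $N=\lceil\kappa g/\ell\rceil$ times, for a small constant $\kappa$. Each time, $D$ is the set of edges crossing the systoles already chosen. We have $12|V|/N\le C\ell/\kappa$, which is at most $e^{\eta\ell}$ once $\ell$ exceeds a constant $\ell_0\ge\ell_1$.

If $\ell\le\ell_0$, take a maximal family of systoles at mutual distance more than $\ell_0$. Every edge crossing a systole comes within $2\ell_0$ of one of them, so by (b) the family has at least $cg$ members. Keep $N$ of them, with $cg\le N\le g/\ell_0$ after decreasing $c$. Each $\gamma_i$ is crossed exactly once by another systole, which is too short to reach any other $\gamma_j$. So the disjoint cycles $\gamma_i^*$ are independent in $H_1(Z;\mathbb Z/2)$. Their union does not separate $Z$, which means that $T_N$ is connected. Any edge crossing $\gamma_i$ will serve as $e_i$.
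\end{proof}

\subsection{Counting triangulations and covers}

Fix one triangulation $T$ as above for each $Z\in\X$.

\begin{proposition}\label{prop:tri}
The triangulations of the surfaces $Z\in\X$ with $\sys(Z)\le\lambda$ fall into at most $C^gg^{2g-cg/\lambda}$ oriented isomorphism classes.
\end{proposition}

\begin{proof}
For $v\in V$, let $v^*$ be the cycle of $T^*$ formed by the edges at $v$. We first find a long list of short cycles in $T^*$, each containing an edge that lies in no later cycle. We then use the list to encode $T$.

\emph{The list.} Take $\gamma_i$ and $e_i$ from Lemma \ref{lem:sequence}. For $A\subset V$, call $i$ \emph{good} if the components of $T_i$ containing the two ends of $e_i$ both meet $A$. If each vertex is put in $A$ independently with probability $N/(4|V|)$, then $i$ fails to be good with probability at most $2e^{-3}<\frac1{10}$. Taking expectations, we find a set $A$ for which the number of good indices is at least $|A|+N/2$. In particular $A$ is not empty.

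Let $V_i$ be the set of vertices in the components of $T_i$ that meet $A$, and put $V_{N+1}=A$. Then $V_{N+1}\subset V_N\subset\dots\subset V_0=V$. For $i=N,N-1,\dots,0$ in turn, do the following.
\begin{itemize}
\item List the cycles $v^*$ for $v\in V_i\setminus V_{i+1}$. Order them so that each $v$ is joined by an edge of $T_i$ to a vertex $w$ that is in $A$ or already listed.
\item Then, if $i\ge1$ is good, list $\gamma_i^*$.
\end{itemize}
The edge $vw$ crosses none of $\gamma_1,\dots,\gamma_i$, so it lies in no cycle after $v^*$. If $i$ is good, then $e_i$ has both ends in $V_i$ and crosses none of $\gamma_1,\dots,\gamma_{i-1}$, so it lies in no cycle after $\gamma_i^*$.

We have obtained cycles $z_1,\dots,z_s$ and edges $f_j\in z_j$ such that $f_j\notin z_k$ for $k>j$. Here $s\ge|V|+N/2$. The total length of the cycles is at most $d|V|+CN\ell\le Cg$.

\emph{The encoding.} The triangulation is determined by $T^*$ together with the cyclic order at each of its vertices. Let $\nu\le Cg$ be the number of these vertices, so that $|V|=\nu/2+2-2g$.

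Delete $f_1,\dots,f_s$ in this order. The graph stays connected, because $z_j$ is intact when $f_j$ is deleted. So $T^*$ has a spanning tree avoiding all the $f_j$. Cutting every edge outside this tree gives a plane trivalent tree with $\nu+2$ leaves, for which there are at most $C^g$ possibilities. It remains to specify the pairing of the leaves.

The number of pairs that do not come from an edge $f_j$ is
\[
r=\nu/2+1-s\le2g-N/2\le 2g-cg/\lambda .
\]
We specify these pairs directly, in at most $2^{\nu+2}(\nu+2)^r$ ways. For each $f_j$, we label one of its two leaves with the word of left and right turns that leads along $z_j$ to the other. The words have total length at most $Cg$, so there are at most $C^g$ labellings.

These data determine the pairing, and we need not record the order of the $f_j$. Whenever a word can be followed to its end through edges already known, it reveals the partner of its leaf. This is always possible for the missing $f_j$ of largest index. Multiplying the bounds and summing over $\nu$ and $r$ proves the proposition.
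\end{proof}

From now on, covers of $B$ are connected and are counted up to isomorphism. Fix a filling pair of simple closed geodesics $\alpha,\beta$ on $B$, with $\alpha$ non-separating.

\begin{lemma}\label{lem:near}
Let $R\ge0$. The number of covers $S\to B$ of degree $g-1$ such that $d_L(S,Z)\le R$ for some $Z\in\X$ with $\sys(Z)\le\lambda$ is at most $e^{Cg(R+1)}g^{2g-cg/\lambda}$.
\end{lemma}

\begin{proof}
The preimages $\tilde\alpha,\tilde\beta$ in $S$ are multicurves of length at most $Cg$. The corresponding geodesic multicurves on $Z$ have length at most $Ce^Rg$, and so cross the edges of $T$ at most $Ce^Rg$ times. Each is determined up to isotopy by its numbers of crossings with the edges. The number of edges is comparable to $g$, so for a given $T$ there are at most $(Ce^R)^{Cg}$ possible pairs of isotopy classes.

Such a pair determines the cell decomposition of $S$ by $\tilde\alpha\cup\tilde\beta$. Indeed, the geodesic representatives stay transverse along a path of hyperbolic metrics, so their configuration does not depend on the metric. The covering map is then determined by the image of one oriented edge, for which there are boundedly many choices. Now apply Proposition \ref{prop:tri}.
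\end{proof}

Put $k=\lceil e^{\sqrt{\log g}}\rceil$. A \emph{chain} is the surface obtained by gluing end to end $k$ copies of $B$ cut along $\alpha$. It has area $4\pi k$ and two boundary curves, each of length $\ell_B(\alpha)$.

\begin{lemma}\label{lem:many}
At least $e^{-Cg}g^{2g}$ covers of $B$ of degree $g-1$ contain a chain.
\end{lemma}

\begin{proof}
Let $m=g-1-k$. Write $\pi_1(B)=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1]=[a_2,b_2]\rangle$, with $a_1$ represented by $\alpha$. There are $(m-1)!^2$ pairs $(x,y)$ of permutations of $\{1,\dots,m\}$ such that $x(1)=1$ and $y$ is an $m$-cycle. By the Cauchy--Schwarz inequality, there are at least $(m-1)!^4/m!$ ways to choose two such pairs with the same commutator.

Each choice defines a connected cover of degree $m$ in which $\alpha$ has a lift of degree one. Each isomorphism class arises at most $m!$ times, so there are at least $m!^2/m^4$ such covers. Cut each of them along a lift of degree one and insert a chain. This gives a cover of degree $g-1$, from which the original cover is recovered once we know the first sheet of the chain. So we obtain at least $m!^2/(m^4g)$ covers. This is at least $e^{-Cg}g^{2g}$ because $k\log g\le g$.
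\end{proof}

\begin{lemma}\label{lem:chain}
If $S$ contains a chain and $d_L(S,Z)\le\frac12\sqrt{\log g}$, then $\sys(Z)\le3\sqrt{\log g}$.
\end{lemma}

\begin{proof}
The chain corresponds to a subsurface $\Sigma\subset Z$ with geodesic boundary. It has area $4\pi k$ and boundary length $|\partial\Sigma|\le C\sqrt k$. Let $\rho$ be the radius of a hyperbolic disc of area $8\pi k$, so that $\rho\le\log(8k+2)\le\frac32\sqrt{\log g}$.

Suppose $\sys(Z)>2\rho$. For each point of $\Sigma$, the disc of radius $\rho$ about it is embedded and has twice the area of $\Sigma$. So at least half of its radii meet $\partial\Sigma$. The unit vectors in $\Sigma$ whose geodesics meet $\partial\Sigma$ within time $\rho$ therefore have Liouville measure at least $4\pi^2k$.

On the other hand, the flux of the geodesic flow out of $\Sigma$ is $2|\partial\Sigma|$. So this measure is at most $2\rho|\partial\Sigma|\le C\sqrt k\log k$. This is a contradiction for large $g$.
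\end{proof}

\begin{proof}[Proof of Theorem \ref{th:far}]
Let $R=\varepsilon\sqrt{\log g}$ with $0<\varepsilon\le\frac12$. Suppose that every cover $S$ of degree $g-1$ containing a chain satisfies $d_L(S,Z)\le R$ for some $Z\in\X$. By Lemma \ref{lem:chain}, each such $Z$ has systole at most $\lambda=3\sqrt{\log g}$. Lemmas \ref{lem:many} and \ref{lem:near} then give
\[
e^{-Cg}g^{2g}\le g^{2g}\exp\Big(Cg\big(\varepsilon\sqrt{\log g}+1\big)-\tfrac c3\,g\sqrt{\log g}\Big).
\]
This is false when $\varepsilon$ is a small enough constant and $g$ is large.
\end{proof}

\begin{thebibliography}{APP}

\bibitem[APP]{APP} J. W. Anderson, H. Parlier and A. Pettet, \emph{Relative shapes of thick subsets of moduli space}, Amer. J. Math. 138 (2016); arXiv:1306.6146.

\bibitem[Bo]{Bo} B. Bollob\'as, \emph{The asymptotic number of unlabelled regular graphs}, J. London Math. Soc. 26 (1982); see also \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

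\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.

\bibitem[ES]{ES} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12 (1963).

\bibitem[FKM]{FKM} A. Fletcher, J. Kahn and V. Markovic, \emph{The moduli space of Riemann surfaces of large genus}, Geom. Funct. Anal. 23 (2013); arXiv:1202.5780.

\bibitem[FB]{FB} M. Fortier Bourque, \emph{The dimension of Thurston's spine}, arXiv:2211.08923.

\bibitem[FBR]{FBR} M. Fortier Bourque and K. Rafi, \emph{Local maxima of the systole function}, arXiv:1807.08367.

\bibitem[Gao]{Gao} Y. Gao, \emph{The shape of the filling-systole subspace in surface moduli space and critical points of the systole function}, Algebr. Geom. Topol. 24 (2024), 2011--2038.

\bibitem[Ma]{Ma} O. Mathieu, \emph{Filling surfaces with very few systoles}, arXiv:2606.28954.

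\bibitem[PP]{PP} H. Parlier and B. Petri, \emph{The genus of curve, pants and flip graphs}, Discrete Comput. Geom. 59 (2018); arXiv:1410.7910.

\bibitem[PH]{PH} R. C. Penner with J. L. Harer, \emph{Combinatorics of Train Tracks}, Ann. of Math. Studies 125, Princeton University Press, 1992.

\bibitem[RT]{RT} K. Rafi and J. Tao, \emph{The diameter of the thick part of moduli space and simultaneous Whitehead moves}, Duke Math. J. 162 (2013); arXiv:1108.4150.

\bibitem[Th]{Th} W. P. Thurston, \emph{A spine for Teichm\"uller space}, preprint, 1986.

\bibitem[Wo]{Wo} S. Wolpert, \emph{The length spectra as moduli for compact Riemann surfaces}, Ann. of Math. 109 (1979).

\end{thebibliography}
\end{document}
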